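\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\eval}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\unitobj}{\mathbf{1}}
\newcommand{\act}{\triangleleft}
\newcommand{\trace}{\mathtt{t}}
\newcommand{\close}{\mathtt{cl}}
\newcommand{\Nak}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\piv}{\mathfrak{p}}
\newcommand{\lmod}[1]{{#1}\text{-}\mathrm{mod}}
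\newcommand{\mor}[1]{\llbracket #1 \rrbracket}

\begin{document}

\title[Modified traces and the Nakayama functor: a short proof]{A short proof of the correspondence between modified traces and the Nakayama functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Shibata and Shimizu classified twisted traces on the projective objects of a finite abelian category by natural transformations into the Nakayama functor. They showed that non-degenerate traces correspond to isomorphisms, and module-compatible traces to morphisms of module functors. We give a short proof of this theorem in its full generality. The natural transformation is obtained by evaluating the universal map of the Nakayama coend on the trace itself. Each condition on the trace then becomes the same equation as its counterpart for the natural transformation. We also recover the existence criteria for one-sided and two-sided modified traces on pivotal and ribbon finite tensor categories.
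\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a non-semisimple pivotal finite tensor category, the categorical trace vanishes on projective objects. \emph{Modified traces} take its place there; see, \emph{e.g.}, \cite{GKP11,GKP22,BBG,FOG}. Shibata and Shimizu \cite{SS} showed that these traces are controlled by the Nakayama functor, which Fuchs, Schaumann and Schweigert \cite{FSS} define for a finite abelian category $\cM$ by
\begin{equation}
  \label{eq:coend}
  \Nak(M) = \int^{X \in \cM} \Hom(M, X)^* \otimes X \quad (M \in \cM).
\end{equation}

Fix a field $\bfk$ and a $\bfk$-linear right exact endofunctor $\Sigma$ of $\cM$. A \emph{$\Sigma$-twisted trace} is a cyclic family of linear forms $\trace_P : \Hom(P, \Sigma(P)) \to \bfk$ indexed by the projective objects. When a rigid monoidal category acts on $\cM$, the trace is called \emph{module-compatible} if it is invariant under partial traces. Precise definitions are in Section~\ref{sec:prelim}. The purpose of this paper is to give a short proof of the main theorem of \cite{SS}:

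\begin{theorem}[{\cite[Theorems 1.1, 4.8 and 5.8]{SS}}; \emph{cf}.\ Theorem~\ref{thm:main}]
  \label{thm:intro-1}
  The $\Sigma$-twisted traces $\trace_{\bullet}$ on $\Proj(\cM)$ are in bijection with the natural transformations $\xi : \Sigma \to \Nak$. The trace $\trace_{\bullet}$ is non-degenerate if and only if $\xi$ is invertible. If a rigid monoidal category acts linearly on $\cM$ and $\Sigma$ is a twisted module functor, then $\trace_{\bullet}$ is module-compatible if and only if $\xi$ is a morphism of twisted module functors.
\end{theorem}

Here is the idea. The universal map of the coend \eqref{eq:coend} attaches a morphism $\mor{\varphi} : X \to \Nak(M)$ to every linear form $\varphi$ on $\Hom(M,X)$, and this assignment is bijective when $M$ is projective. Now $\trace_P$ is itself such a form, with $M = P$ and $X = \Sigma(P)$. We may therefore put
\begin{equation*}
  \xi_P = \mor{\trace_P}.
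\end{equation*}
The functor $\Nak$ and its module structure are \emph{defined} by their effect on the morphisms $\mor{\varphi}$. Substituting $\varphi = \trace_P$ in these definitions proves each equivalence of Theorem~\ref{thm:intro-1}, in both directions at once.

We know of two earlier arguments. The proof in \cite{SS} classifies traces on modules over an algebra through Hochschild homology and a twisted Hattori--Stallings trace. It treats non-degeneracy with dual bases, and computes the universal dinatural transformation of $A^* \otimes_A (-)$ in order to return to abstract categories. It then proves, by a diagram chase, that a canonical $\Nak$-twisted trace is module-compatible, and deduces the general case from a cycle of three implications. Independently, Schweigert and Woike \cite{SW} obtained the canonical trace from the duality $\Hom(P,X) \cong \Hom(X, \Nak(P))^*$. They proved its partial trace property for a finite tensor category acting on itself, using a diagram of coends and projective resolutions \cite[Corollary 2.3, Proposition 3.5 and Theorem 3.6]{SW}.

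The proof below does not need the canonical trace as an intermediate step, and it never moves a Hom functor inside a coend. Apart from the definitions and the Yoneda lemma, it rests on two textbook facts, both proved in Lemma~\ref{lem:standard}. No result of \cite{SS} or \cite{SW} is used in it. For completeness, we also derive the principal applications:

\begin{theorem}[{\cite[Theorems 1.2--1.4]{SS}}; \emph{cf}.\ Section~\ref{sec:applications}]
  \label{thm:intro-2}
  Let $\cC$ be a pivotal finite tensor category over an algebraically closed field.
  \begin{enumerate}
  \item $\Proj(\cC)$ carries a non-zero right (or left) modified trace if and only if $\cC$ is unimodular. Such a trace is non-degenerate and unique up to a scalar.
  \item $\Proj(\cC)$ carries a non-zero two-sided modified trace if and only if $\cC$ is spherical. For ribbon $\cC$, this happens if and only if $\cC$ is unimodular.
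  \end{enumerate}
\end{theorem}

\begin{remark}
  Our contribution is the arrangement of the proof; the statements and the ingredients are known. Lemma~\ref{lem:bijection} is the classical Nakayama duality, and is a form of \cite[Corollary 2.3]{SW}. Passing between traces and morphisms by the Yoneda lemma is customary for Serre functors \cite{BK,RVdB}, and the link between Serre functors and modified traces appears in \cite{GKP22}. Morphisms out of $\Nak(M)$ are described by an end in \cite[Section 3]{Shi}, which amounts to property (U) below. Formula \eqref{eq:N3}, which we read off from the definition, is \cite[Lemma 5.4]{SS} in different notation. The reformulation of the partial trace property in Corollary~\ref{cor:pairings} goes back to \cite{BBG,FOG}. Existence and uniqueness in Theorem~\ref{thm:intro-2}~(1) are due to \cite{GKP22}. Numbers of statements refer to the arXiv versions.
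\end{remark}

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} contains the definitions and the two standard facts. Section~\ref{sec:main} proves Theorem~\ref{thm:intro-1} and checks that our bijection is the one in \cite{SS}. Theorem~\ref{thm:intro-2} is deduced in Section~\ref{sec:applications}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Finite abelian categories}

The field $\bfk$ is arbitrary until Section~\ref{sec:applications}. We fix a finite abelian category $\cM$. Thus $\cM$ is $\bfk$-linearly equivalent to the category $\lmod{A}$ of finite-dimensional left modules over some finite-dimensional algebra $A$. Its projective objects form the full subcategory $\Proj(\cM)$. We abbreviate $\Hom_{\cM}$ to $\Hom$, and often write an object for its identity morphism.

\begin{lemma}
  \label{lem:standard}
  \leavevmode
  \begin{enumerate}
  \item For $P \in \Proj(\cM)$, the contravariant functor $\Hom(P,-)^*$ on $\cM$ is representable.
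  \item Let $F$ and $G$ be $\bfk$-linear right exact endofunctors of $\cM$. A natural transformation between their restrictions to $\Proj(\cM)$ extends uniquely to a natural transformation $F \to G$. The extension of an isomorphism is an isomorphism.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Let $\cM = \lmod{A}$ and $P^{\dagger} = \Hom_A(P,A)$. The natural map $P^{\dagger} \otimes_A X \to \Hom_A(P,X)$ is bijective for $P = A$, hence for every direct summand $P$ of $A^n$. The tensor-Hom adjunction now gives $\Hom_A(P,X)^* \cong \Hom_A(X, (P^{\dagger})^*)$, naturally in $X$.

  (2) Let $\xi$ be given on projectives. For each $M$, choose a projective presentation $P_1 \to P_0 \xrightarrow{\pi} M \to 0$. By right exactness, there is a unique $\xi_M$ with $\xi_M F(\pi) = G(\pi) \xi_{P_0}$, and it is invertible if $\xi_{P_0}$ and $\xi_{P_1}$ are. Any $p : Q \to M$ with $Q$ projective factors through $\pi$, so $\xi_M F(p) = G(p) \xi_Q$. Taking $p = \id$ shows that the components at projectives are unchanged. For $f : M \to M'$, taking $p = f \pi$ gives $\xi_{M'} F(f) F(\pi) = G(f) \xi_M F(\pi)$. Naturality follows, since $F(\pi)$ is epic.
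\end{proof}

\subsection{Module categories}

Let $\cC$ be a rigid monoidal category. Following \cite{EGNO}, the left dual $V^*$ of $V \in \cC$ comes with $\eval_V : V^* \otimes V \to \unitobj$ and $\coev_V : \unitobj \to V \otimes V^*$, and the right dual is written ${}^*V$. As in \cite{SS}, monoidal categories, module categories and duality functors are taken to be strict, with ${}^*(V^*) = V = ({}^*V)^*$.

A \emph{linear action} of $\cC$ on $\cM$ is a right $\cC$-module structure $\act$ for which every functor $(-) \act V$ is $\bfk$-linear. This functor is left adjoint to $(-) \act V^*$ through the bijection
\begin{equation*}
  \Hom(M \act V, Y) \to \Hom(M, Y \act V^*),
  \quad f \mapsto f^{\flat} = (f \act V^*) \circ (M \act \coev_V).
\end{equation*}
Consequently, $(-) \act V$ has adjoints on both sides and is exact. It preserves projectives because its right adjoint is exact. The \emph{closing operator}, or partial trace, is
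\begin{equation}
  \label{eq:closing}
  \close_V : \Hom(M \act V, X \act V^{**}) \to \Hom(M,X),
  \quad \close_V(f) = (X \act \eval_{V^*}) \circ f^{\flat}.
\end{equation}

A \emph{twisted module functor} is a $\bfk$-linear endofunctor $F$ of $\cM$ together with a natural isomorphism $\Psi^F_{M,V} : F(M) \act V^{**} \to F(M \act V)$ satisfying
\begin{equation}
  \label{eq:module-functor}
  \Psi^F_{M,\unitobj} = \id, \quad
  \Psi^F_{M, V \otimes W} = \Psi^F_{M \act V, W} \circ (\Psi^F_{M,V} \act W^{**}).
\end{equation}
A \emph{morphism} of twisted module functors is a natural transformation $\xi : F \to G$ with
\begin{equation}
  \label{eq:module-morphism}
  \Psi^G_{M,V} \circ (\xi_M \act V^{**}) = \xi_{M \act V} \circ \Psi^F_{M,V}
  \quad (M \in \cM,\ V \in \cC).
\end{equation}

\subsection{Twisted traces}

From now on, $\Sigma$ is a $\bfk$-linear right exact endofunctor of $\cM$, and the letters $P$ and $Q$ stand for projective objects.

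\begin{definition}[\cite{SS}]
  A \emph{$\Sigma$-twisted trace} on $\Proj(\cM)$ is a family $\trace_{\bullet}$ of linear forms $\trace_P : \Hom(P, \Sigma(P)) \to \bfk$ such that
  \begin{equation}
    \label{eq:cyclic}
    \trace_P(g \circ f) = \trace_Q(\Sigma(f) \circ g)
    \quad (f : P \to Q,\ g : Q \to \Sigma(P)).
  \end{equation}
  It is \emph{non-degenerate} if, for all $P$ and all $X \in \cM$, the map
  \begin{equation}
    \label{eq:pairing}
    \Hom(X, \Sigma(P)) \to \Hom(P,X)^*, \quad u \mapsto \trace_P(u \circ -)
  \end{equation}
  is bijective. When $\cC$ acts linearly on $\cM$ and $\Sigma$ is a twisted module functor, $\trace_{\bullet}$ is \emph{module-compatible} if, for all $P$ and all $V \in \cC$,
  \begin{equation}
    \label{eq:compatible}
    \trace_P(\close_V(f)) = \trace_{P \act V}(\Psi^{\Sigma}_{P,V} \circ f)
    \quad (f : P \act V \to \Sigma(P) \act V^{**}).
  \end{equation}
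\end{definition}

\subsection{The Nakayama functor}
\label{subsec:Nakayama}

The Nakayama functor $\Nak$ is the $\bfk$-linear right exact functor \eqref{eq:coend}. It is a twisted module functor for every linear action; see \cite[Definition 3.14, Theorem 3.18 and Section 4]{FSS} and Remark~\ref{rem:existence} below. We spell out these definitions.

For a finite-dimensional vector space $W$, a morphism $W \otimes X \to Y$ in $\cM$ is, by definition, a linear map $W \to \Hom(X,Y)$. The universal dinatural transformation of \eqref{eq:coend} is therefore a family of linear maps
\begin{equation*}
  \Hom(M,X)^* \to \Hom(X, \Nak(M)), \quad \varphi \mapsto \mor{\varphi}.
\end{equation*}
Its dinaturality, and the definition of $\Nak$ on morphisms, are the equations
\begin{align}
  \label{eq:N1}
  \mor{\varphi} \circ u & = \mor{\varphi(u \circ -)} && (u : X' \to X), \\
  \label{eq:N2}
  \Nak(f) \circ \mor{\varphi} & = \mor{\varphi(- \circ f)} && (f : M \to M').
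\end{align}
Its universality reads as follows.
\begin{itemize}
\item[(U)] Every natural transformation $\Hom(M,-)^* \to \Hom(-,Y)$ has the form $\varphi \mapsto h \circ \mor{\varphi}$ for a unique morphism $h : \Nak(M) \to Y$.
\end{itemize}

Given a linear action, $\Psi^{\Nak}_{M,V}$ is defined as the composite
\begin{align*}
  \Nak(M) \act V^{**}
  & \cong \textstyle \int^{X} \Hom(M,X)^* \otimes (X \act V^{**}) \\
  & \cong \textstyle \int^{Y} \Hom(M, Y \act V^*)^* \otimes Y \\
  & \cong \textstyle \int^{Y} \Hom(M \act V, Y)^* \otimes Y = \Nak(M \act V).
\end{align*}
Each of these coends has structure morphisms indexed by pairs consisting of an object and a linear form, and the three isomorphisms are specified on them.
\begin{itemize}
\item The first expresses that the left adjoint $(-) \act V^{**}$ preserves coends. It turns $\mor{\varphi} \act V^{**}$ into the structure morphism with index $(X, \varphi)$.
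\item The second is the change of variables along the adjunction $(-) \act V^* \dashv (-) \act V^{**}$ \cite[Lemma 3.9]{BV}. It replaces $(X, \varphi)$ by $(X \act V^{**}, \varphi(\varepsilon_X \circ -))$, where $\varepsilon_X = X \act \eval_{V^*}$ is the counit.
\item The third replaces $(Y, \psi)$ by $(Y,\ f \mapsto \psi(f^{\flat}))$.
\end{itemize}
Since $\varepsilon_X \circ f^{\flat} = \close_V(f)$ by \eqref{eq:closing}, the definition of $\Psi^{\Nak}$ says that
\begin{equation}
  \label{eq:N3}
  \Psi^{\Nak}_{M,V} \circ (\mor{\varphi} \act V^{**}) = \mor{\varphi \circ \close_V}
  \quad (\varphi \in \Hom(M,X)^*).
\end{equation}

\section{Twisted traces and natural transformations}
\label{sec:main}

\subsection{Linear forms as morphisms}

\begin{lemma}
  \label{lem:bijection}
  For $P \in \Proj(\cM)$ and $X \in \cM$, the map $\varphi \mapsto \mor{\varphi}$ is a bijection from $\Hom(P,X)^*$ to $\Hom(X, \Nak(P))$.
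\end{lemma}
\begin{proof}
  Lemma~\ref{lem:standard}~(1) provides an isomorphism $\rho : \Hom(P,-)^* \to \Hom(-,I)$. By the Yoneda lemma, the pair $(I, \rho)$ has the universal property (U) for $M = P$. Hence $\mor{\varphi} = h \circ \rho(\varphi)$ for an isomorphism $h : I \to \Nak(P)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
  \label{thm:main}
  The formula $\xi_P = \mor{\trace_P}$ defines a linear bijection between the $\Sigma$-twisted traces $\trace_{\bullet}$ on $\Proj(\cM)$ and the natural transformations $\xi : \Sigma \to \Nak$. It has the following properties.
  \begin{enumerate}
  \item $\trace_{\bullet}$ is non-degenerate if and only if $\xi$ is an isomorphism.
  \item Suppose that a rigid monoidal category $\cC$ acts linearly on $\cM$ and that $\Sigma$ is a twisted module functor. Then $\trace_{\bullet}$ is module-compatible if and only if $\xi$ is a morphism of twisted module functors.
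  \end{enumerate}
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:bijection}, the formula matches arbitrary families of linear forms $\trace_P$ on $\Hom(P, \Sigma(P))$ with arbitrary families of morphisms $\xi_P : \Sigma(P) \to \Nak(P)$. For $f : P \to Q$, equations \eqref{eq:N2} and \eqref{eq:N1} give
  \begin{equation*}
    \Nak(f) \circ \xi_P = \mor{\trace_P(- \circ f)},
    \qquad
    \xi_Q \circ \Sigma(f) = \mor{\trace_Q(\Sigma(f) \circ -)}.
  \end{equation*}
  As $\mor{-}$ is injective, naturality of $\xi$ on $\Proj(\cM)$ is equivalent to \eqref{eq:cyclic}. Lemma~\ref{lem:standard}~(2) extends $\xi$ uniquely to $\cM$, and we obtain the bijection.

  \smallskip \noindent (1)
  For $u : X \to \Sigma(P)$, equation \eqref{eq:N1} gives
  \begin{equation}
    \label{eq:xi-u}
    \xi_P \circ u = \mor{\trace_P(u \circ -)}.
  \end{equation}
  Thus the bijection $\mor{-}$ identifies the map \eqref{eq:pairing} with $\Hom(X, \xi_P)$. The latter is bijective for all $X$ exactly when $\xi_P$ is invertible. Now apply Lemma~\ref{lem:standard}~(2).

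  \smallskip \noindent (2)
  Equations \eqref{eq:N3} and \eqref{eq:N1} give
  \begin{align*}
    \Psi^{\Nak}_{P,V} \circ (\xi_P \act V^{**}) & = \mor{\trace_P \circ \close_V}, \\
    \xi_{P \act V} \circ \Psi^{\Sigma}_{P,V} & = \mor{\trace_{P \act V}(\Psi^{\Sigma}_{P,V} \circ -)}.
  \end{align*}
  Since $P \act V$ is projective, $\mor{-}$ is again injective. So \eqref{eq:compatible} is equivalent to \eqref{eq:module-morphism} for projective $M$. For fixed $V$, both sides of \eqref{eq:module-morphism} are natural transformations between the right exact functors $\Sigma(-) \act V^{**}$ and $\Nak(- \act V)$. By Lemma~\ref{lem:standard}~(2), they agree on $\cM$ once they agree on $\Proj(\cM)$.
\end{proof}

\subsection{Comparison with the original formulation}

Let $\widetilde{\trace}_{\bullet}$ be the $\Nak$-twisted trace that corresponds to $\id_{\Nak}$. By Theorem~\ref{thm:main}, it is non-degenerate and module-compatible. Taking $\xi = \id_{\Nak}$ and $u = \mor{\varphi}$ in \eqref{eq:xi-u}, we find
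\begin{equation*}
  \widetilde{\trace}_P(\mor{\varphi} \circ g) = \varphi(g)
  \quad (\varphi \in \Hom(P,X)^*,\ g : P \to X).
\end{equation*}
This is the equation that defines the canonical Nakayama-twisted trace in \cite[Subsection 4.2]{SS}. For $\varphi = \trace_P$, it becomes $\trace_P(g) = \widetilde{\trace}_P(\xi_P \circ g)$, which is how a trace is attached to $\xi$ in \cite{SS}. The two bijections therefore coincide.

The theorems of \cite{SS} involve a third set, consisting of the families
\begin{equation*}
  \alpha_{X,P} : \Hom(X, \Sigma(P)) \to \Hom(P,X)^*
\end{equation*}
of linear maps that are natural in $X \in \cM$ and $P \in \Proj(\cM)$. In the setting of Theorem~\ref{thm:main}~(2), such a family is called \emph{module-compatible} if
\begin{equation}
  \label{eq:alpha-compatible}
  \langle \alpha_{X \act V^*, P}(f), g^{\flat} \rangle
  = \langle \alpha_{X, P \act V}(\Psi^{\Sigma}_{P,V} \circ f^{\flat}), g \rangle
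\end{equation}
for all $f : X \act V^* \to \Sigma(P)$ and $g : P \act V \to X$.

\begin{corollary}
  \label{cor:pairings}
  Sending $\trace_{\bullet}$ to the family \eqref{eq:pairing} is a bijection from the $\Sigma$-twisted traces to the natural families $\alpha$. Non-degenerate traces correspond to isomorphisms, and module-compatible traces to module-compatible families. The associated natural transformation $\xi$ is determined by $\xi_P \circ u = \mor{\alpha_{X,P}(u)}$.
\end{corollary}
\begin{proof}
  By the Yoneda lemma, a family natural in $X$ is given by $\langle \alpha_{X,P}(u), g \rangle = \trace_P(ug)$ for unique linear forms $\trace_P$. Naturality in $P$ then reads $\trace_P(ugf) = \trace_Q(\Sigma(f) u g)$ for $f : P \to Q$, $g : Q \to X$ and $u : X \to \Sigma(P)$, which is \eqref{eq:cyclic}. The claim about isomorphisms is the definition of non-degeneracy, and the last claim is \eqref{eq:xi-u}.

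  For $f$ and $g$ as in \eqref{eq:alpha-compatible}, the triangle identity gives
  \begin{equation*}
    \close_V(f^{\flat} g) = (\Sigma(P) \act \eval_{V^*}) \circ (f^{\flat} \act V^*) \circ g^{\flat} = f g^{\flat}.
  \end{equation*}
  Hence \eqref{eq:alpha-compatible} is \eqref{eq:compatible} for the morphism $f^{\flat} g$. Every morphism $P \act V \to \Sigma(P) \act V^{**}$ has this form, with $g = \id$.
\end{proof}

\begin{remark}
  \label{rem:existence}
  The facts about $\Nak$ quoted in Subsection~\ref{subsec:Nakayama} are already needed to state the theorem. They too follow quickly, over any field and for any rigid $\cC$. The proof of Lemma~\ref{lem:bijection} constructs $\Nak(P)$ for projective $P$. If $M_1 \to M_0 \to M \to 0$ is exact, then $\Hom(M,-)^*$ is the cokernel of $\Hom(M_1,-)^* \to \Hom(M_0,-)^*$. So the cokernel of $\Nak(M_1) \to \Nak(M_0)$ has property (U) for $M$. This gives both the existence and the right exactness of $\Nak$.

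  Next, the morphisms $\mor{\varphi} \act V^{**}$ are jointly epic, by (U) and because $(-) \act V^{**}$ is a left adjoint. In view of \eqref{eq:N1}--\eqref{eq:N3}, the naturality of $\Psi^{\Nak}$ and the axioms \eqref{eq:module-functor} reduce to the usual identities for partial traces:
  \begin{gather*}
    \close_V(g \circ (f \act V)) = \close_V(g) \circ f, \qquad
    \close_W((X \act a^{**}) \circ h) = \close_V(h \circ (M \act a)), \\
    \close_{\unitobj} = \id, \qquad
    \close_{V \otimes W} = \close_V \circ \close_W.
  \end{gather*}
  Here $f : M \to M'$, $g : M' \act V \to X \act V^{**}$, $a : V \to W$ and $h : M \act W \to X \act V^{**}$.
\end{remark}

\section{Applications to finite tensor categories}
\label{sec:applications}

Let $\bfk$ now be algebraically closed, and let $\cC$ be a finite tensor category \cite{EGNO}. In particular, $\unitobj$ is simple and $\Hom(\unitobj, \unitobj) = \bfk$. Fix a pivotal structure $\piv : \id_{\cC} \to (-)^{**}$ and put $\alpha_{\cC} = \Nak(\unitobj)$. Unimodularity of $\cC$ means that $\alpha_{\cC} \cong \unitobj$; see \cite{ENO,FSS}.

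\subsection{Pivotal case}

We let $\cC$ act on itself from the right, and make $\id_{\cC}$ a twisted module functor by $\Psi^{\id}_{X,V} = X \otimes \piv_V^{-1}$. A \emph{right modified trace} is a module-compatible $\id_{\cC}$-twisted trace. A \emph{left modified trace} is a right modified trace for the reversed monoidal category $\cC^{\rev}$, whose pivotal structure is $\piv^{-1}_{{}^{**}V} : V \to {}^{**}V$. A trace with both properties is \emph{two-sided}.

\begin{lemma}
  \label{lem:mono}
  For any finite abelian category $\cM$, a natural transformation $\xi : \id_{\cM} \to \Nak$ with monic components is an isomorphism.
\end{lemma}
\begin{proof}
  Let $\cM = \lmod{A}$. Lemma~\ref{lem:bijection} with $P = X = A$ gives $\dim \Nak(A) = \dim A$, so $\xi_A$ is invertible. Then $\xi$ is invertible on the direct summands of $A^n$, and hence everywhere by Lemma~\ref{lem:standard}~(2).
\end{proof}

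\begin{theorem}
  \label{thm:one-sided}
  A non-zero right modified trace on $\Proj(\cC)$ exists if and only if $\cC$ is unimodular. It is then non-degenerate and unique up to a scalar. The same holds for left modified traces.
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:main}, right modified traces correspond to morphisms $\xi : \id_{\cC} \to \Nak$ of twisted module functors. Equation \eqref{eq:module-morphism} with $M = \unitobj$ forces
  \begin{equation}
    \label{eq:right}
    \xi_V = \Psi^{\Nak}_{\unitobj,V} \circ (f \otimes \piv_V),
    \quad \text{where } f = \xi_{\unitobj} : \unitobj \to \alpha_{\cC}.
  \end{equation}
  Conversely, for any $f : \unitobj \to \alpha_{\cC}$, this formula defines a morphism of twisted module functors, by \eqref{eq:module-functor} and the monoidality of $\piv$. So right modified traces are parametrized by $\Hom(\unitobj, \alpha_{\cC})$.

  A non-zero $f$ is monic because $\unitobj$ is simple. Then every $\xi_V$ is monic, since the tensor product is exact. By Lemma~\ref{lem:mono}, $\xi$ is an isomorphism. Hence $f$ is invertible and the trace is non-degenerate. It follows that $\Hom(\unitobj, \alpha_{\cC})$ is one-dimensional if $\cC$ is unimodular, and zero otherwise. For left traces, replace $\cC$ by $\cC^{\rev}$; this changes neither $\Nak$ nor $\alpha_{\cC}$.
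\end{proof}

\subsection{Two-sided modified traces}

Write $\Phi^{\Nak}_{V,X} : {}^{**}V \otimes \Nak(X) \to \Nak(V \otimes X)$ for the twisted module structure of $\Nak$ over $\cC^{\rev}$. The \emph{Radford isomorphism} is
\begin{equation*}
  g_V = (\Psi^{\Nak}_{\unitobj,V})^{-1} \circ \Phi^{\Nak}_{V,\unitobj}
  : {}^{**}V \otimes \alpha_{\cC} \to \alpha_{\cC} \otimes V^{**}.
\end{equation*}
We use the notion of sphericity of \cite{DSPS}, in the form adopted in \cite[Definition 6.9]{SS}: the category $\cC$ is \emph{spherical} if there is an isomorphism $f : \unitobj \to \alpha_{\cC}$ with
\begin{equation}
  \label{eq:spherical}
  g_V \circ ({}^{**}V \otimes f) = (f \otimes \piv_V) \circ \piv_{{}^{**}V}
  \quad (V \in \cC).
\end{equation}

\begin{corollary}
  \label{cor:two-sided}
  A non-zero two-sided modified trace on $\Proj(\cC)$ exists if and only if $\cC$ is spherical.
\end{corollary}
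\begin{proof}
  A non-zero right modified trace corresponds to the transformation $\xi$ given by \eqref{eq:right} for an isomorphism $f$. The bijection of Theorem~\ref{thm:main} does not involve the tensor product. So, by \eqref{eq:right} for $\cC^{\rev}$, the trace is also a left modified trace exactly when
  \begin{equation*}
    \Phi^{\Nak}_{V,\unitobj} \circ (\piv^{-1}_{{}^{**}V} \otimes f)
    = \Psi^{\Nak}_{\unitobj,V} \circ (f \otimes \piv_V)
    \quad (V \in \cC).
  \end{equation*}
  This is \eqref{eq:spherical}.
\end{proof}

\subsection{Ribbon categories}

Finally, let $\cC$ be ribbon, with braiding $c$, twist $\theta$ and the associated pivotal structure. The second pair of duality morphisms is then \cite[Section XIV.3]{Kassel}
\begin{equation*}
  \widetilde{\eval}_V = \eval_V \circ c_{V,V^*} \circ (\theta_V \otimes V^*),
  \qquad
  \widetilde{\coev}_V = c_{V,V^*} \circ (\theta_V \otimes V^*) \circ \coev_V.
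\end{equation*}
In these terms, right and left module-compatibility read $\trace_{P \otimes V} = \trace_P \circ \close^r$ and $\trace_{V \otimes P} = \trace_P \circ \close^{\ell}$, respectively, where
\begin{align*}
  \close^r(h) & = (P \otimes \widetilde{\eval}_V)(h \otimes V^*)(P \otimes \coev_V)
  && (h : P \otimes V \to P \otimes V), \\
  \close^{\ell}(f) & = (\eval_V \otimes P)(V^* \otimes f)(\widetilde{\coev}_V \otimes P)
  && (f : V \otimes P \to V \otimes P).
\end{align*}
The next proof writes out the familiar argument that moves a closed strand from one side to the other; compare \cite[Theorem 3.3.1]{GKP11} and \cite[Remark 6.13]{SS}.

\begin{corollary}
  \label{cor:ribbon}
  For a ribbon finite tensor category $\cC$, every right modified trace on $\Proj(\cC)$ is two-sided. Consequently, a non-zero two-sided modified trace exists if and only if $\cC$ is unimodular.
\end{corollary}
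\begin{proof}
  Put $s = c_{P,V}$, $e = \eval_V \circ c_{V,V^*}$ and $b = (\theta_V \otimes V^*) \circ \coev_V$. Naturality of $c$ and the hexagon axioms give
  \begin{align*}
    V^* \otimes f & = c_{V \otimes P, V^*} \, (f \otimes V^*) \, c_{V \otimes P, V^*}^{-1}, \\
    (\eval_V \otimes P) \, c_{V \otimes P, V^*}
    & = (e \otimes P)(V \otimes c_{P,V^*}) = (P \otimes e)(s^{-1} \otimes V^*), \\
    c_{V \otimes P, V^*}^{-1} \, (\widetilde{\coev}_V \otimes P)
    & = (V \otimes c_{P,V^*}^{-1})(b \otimes P) = (s \otimes V^*)(P \otimes b).
  \end{align*}
  Hence $\close^{\ell}(f) = (P \otimes e)(s^{-1} f s \otimes V^*)(P \otimes b)$. Since $\theta_{V^*} = (\theta_V)^*$, we have $b = (V \otimes \theta_{V^*}) \circ \coev_V$ and $e \circ (V \otimes \theta_{V^*}) = \widetilde{\eval}_V$. Therefore $\close^{\ell}(f) = \close^r(s^{-1} f s)$. For a right modified trace, \eqref{eq:cyclic} now yields
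  \begin{equation*}
    \trace_P(\close^{\ell}(f)) = \trace_{P \otimes V}(s^{-1} f s) = \trace_{V \otimes P}(f).
  \end{equation*}
  The last assertion follows from Theorem~\ref{thm:one-sided}.
\end{proof}

\end{document}
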